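\documentclass[letterpaper,10pt,reqno]{amsart}
\usepackage[margin=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Pv}{\mathbb{P}}
\newcommand{\Ev}{\mathbb{E}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}

\begin{document}
\title[Explosion with incubation times]{Explosion of epidemics with incubation times:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem of Komj\'athy's paper on explosive Crump-Mode-Jagers processes says that a heavy-tailed epidemic with contact times $\sigma$ and incubation times $I$ explodes if and only if the two age-dependent branching processes with birth-times $\sigma$ and $I$ both explode. We show that this is false as stated. We find exactly the laws of $\sigma$ for which it is true, and give a short, self-contained proof for all of them. The proof treats the forward and the backward epidemic at once, for every plump offspring distribution. It rests on an explosion criterion that involves only the marginal law of one birth-time, whatever the dependence between siblings. This criterion also decides explosion for the remaining laws of $\sigma$.
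\end{abstract}

\maketitle

\section{Introduction and model}

\subsection{Introduction}
A branching process in continuous time explodes if, with positive probability, infinitely many births occur by some finite time. For age-dependent processes the question goes back to Sevast'yanov \cite{Sev67,Sev70} and Grey \cite{Grey74}. Amini, Devroye, Griffiths and Olver \cite{ADGO} answered it for independent birth-times and \emph{plump} offspring distributions, that is, when the number $X$ of children satisfies
\begin{equation}\label{eq:plump}
\Pv(X>x)\ge x^{-\alpha}\quad\text{for some $\alpha\in(0,1)$ and all large $x$.}
\end{equation}
If moreover $\Pv(X>x)\le x^{-\delta}$ for some $\delta\in(0,1)$ and all large $x$, then $X$ is called a \emph{plump power-law}.

In an epidemic, a contact made at age $\sigma$ transmits the disease only if the incubation time $I$ has passed. In the forward process all contacts of an individual share one incubation time. In the backward process each contact has its own. These models were studied by Gulikers \cite{Gul14} and by Komj\'athy \cite{Kom16}, whose main result is the equivalence
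\begin{equation}\label{eq:K}
\text{the epidemic explodes}\iff
\begin{array}{l}\text{the age-dependent processes with}\\ \text{birth-times $\sigma$ and $I$ both explode.}\end{array}
\tag{K}
\end{equation}
It is stated for arbitrary $\sigma$ and $I$: for the backward process with plump $X$ in \cite[Theorem 7.1]{Kom16}, and for the forward process with plump power-law $X$ in \cite[Theorem 7.2]{Kom16}. The forward case with general plump $X$ is conjectured there. The argument uses the theorem of \cite{ADGO}, comparison theorems for a fixed point operator, Karamata's representation theorem, and a separate thinning construction for the forward process.

No proof of \eqref{eq:K} in this generality is possible, because \emph{both theorems are false as stated}. Example \ref{ex:counter} refutes them with $I$ uniform on $[0,1]$ and $\sigma$ stochastically smaller than $I$. We prove \eqref{eq:K} for every law of $\sigma$ for which it holds, and we use none of the tools just listed.

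\subsection{Summary of results}
In Section \ref{s:crit} we show that, for plump $X$, explosion is decided by an integral test on the distribution function of a single birth-time (Theorem \ref{thm:crit}). Siblings may be arbitrarily dependent. Necessity comes from a telescoping inequality for the quantiles of the explosion time, and sufficiency from a one-step recursion.

In Section \ref{s:incu} we apply the test to epidemics. The forward and backward processes have the same marginal birth-time law, so they explode together. The equivalence \eqref{eq:K} follows in two lines as soon as $\sigma$ puts enough mass on the windows $[\la t,t]$, for some fixed $\la<1$ (Theorem \ref{thm:main}). This includes the conjectured forward case. Sections \ref{s:crit} and \ref{s:incu} contain the whole proof.

In Section \ref{s:explicit} we translate the test into the series of \cite{ADGO} and the integral of \cite{Kom16}. In Section \ref{s:ex} we give the counterexample and show that the window condition cannot be weakened.

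Several ingredients come from earlier work. For independent birth-times, Theorem \ref{thm:crit} is the criterion of \cite{ADGO} in another form. From that paper we also take the idea of an auxiliary sequence slowed down by an exponent, and of comparing sequences up to a linear change of index. Generation-dependent bounds on birth-times go back to Sevast'yanov and are used in \cite[Section 6]{Kom16}; a related sufficient condition of Vatutin is described in \cite[Section 1]{ADGO}. Our recursion amounts to a comparison with a Bellman-Harris process, and comparisons with such processes are used in a different regime in \cite{AKMS}. The window bound \eqref{eq:window}, and the observation that explosion survives multiplication of distribution functions, are from \cite{Kom16}. We have not found in the literature the quantile argument, the criterion for dependent siblings, or the results of Section \ref{s:ex}.

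\subsection{Open problems}
Everything below needs \eqref{eq:plump}. We do not know what should replace the window condition when $X$ has infinite mean but is not plump.

\subsection{The model}
Let $X$ be a finite, nonnegative, integer-valued random variable. Let $(T_i)_{i\ge1}$ be a sequence with values in $[0,\infty]$, independent of $X$, such that
\[
\Pv(T_i\le t)=G(t)\qquad\text{for all $i\geq 1$ and $0\le t<\infty$.}
\]
The joint law of the $T_i$ is arbitrary. Every potential individual carries an independent copy of $(X,(T_i))$. She has $X$ children, and the $i$th of them is born when she has age $T_i$, or never if $T_i=\infty$. We call $T_i$ the \emph{birth-time} of that child. Starting from one root born at time $0$, we obtain what we call an \emph{$(X,G)$-process}.

Let $D(t)$ be the number of individuals born by time $t$, and let $V=\inf\{t:D(t)=\infty\}$. The process is \emph{explosive} if $\Pv(V<\infty)>0$ and \emph{conservative} otherwise. Since $X$ is finite,
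\begin{equation}\label{eq:rde}
V=\min_{i\le X}\,(T_i+V_i),\qquad \min\varnothing=\infty,
\end{equation}
where $V_i$ is the explosion time of the subtree of child $i$, measured from her birth. The $V_i$ are independent copies of $V$, independent of $(X,(T_i))$.

We write $F_Y$ for the distribution function of a variable $Y$, and $G^{-1}(a)=\inf\{t\ge0:G(t)\ge a\}$, with $\inf\varnothing=\infty$.

\begin{example}[The processes of \cite{Kom16}]\label{ex:models}
Let $\sigma_i$ be copies of $\sigma$ and let $(I_i,C_i)$ be copies of a pair $(I,C)$, where $X$, $\sigma$, $(I,C)$ and all the copies are independent. Here $C$ is the end of the contagious period; unless it is mentioned, $C=\infty$.
\begin{enumerate}
\item The \emph{age-dependent process} with birth-times $\sigma$ has $T_i=\sigma_i$ and $G=F_\sigma$.
\item The \emph{forward epidemic} has $T_i=\sigma_i$ if $I\le\sigma_i\le C$, and $T_i=\infty$ otherwise.
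\item The \emph{backward epidemic} has $T_i=\sigma_i$ if $I_i\le\sigma_i\le C_i$, and $T_i=\infty$ otherwise.
\end{enumerate}
Both epidemics are $(X,G)$-processes with the same function
\begin{equation}\label{eq:G}
G(t)=\Pv(I\le\sigma\le\min\{t,C\}).
\end{equation}
\end{example}

\section{A criterion for explosion}\label{s:crit}

From now on $X$ is plump. Let $g(s)=1-\Ev[(1-s)^X]$ be the probability that at least one of $X$ independent trials succeeds, when each succeeds with probability $s$. The function $g$ is continuous and strictly increasing on $[0,1]$, and $g(0)=0$. Since $1-\e^{-sX}\le1-(1-s)^X\le sX$,
\begin{equation}\label{eq:g}
\tfrac12\,\Ev\min\{1,sX\}\le g(s)\le\Ev\min\{1,sX\}.
\end{equation}
Fix $\theta<1$ with $\theta^3>\alpha$. By \eqref{eq:plump} and \eqref{eq:g}, $g(s)\ge\frac12\Pv(X>1/s)\ge s^{\theta^3}$ for small $s$. Fix $a_0>0$ such that $g(s)\ge s^{\theta^3}$ on $[0,a_0]$ and $a_0^{1-\theta}<1/4$, and define $a_1,a_2,\dots$ by
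\begin{equation}\label{eq:a}
g(a_{n+1})=a_n^{\theta}.
\end{equation}
If $0<a_n\le a_0$ then $g(a_n^{1/\theta^2})\ge a_n^\theta$, so \eqref{eq:a} has a unique solution, and
\begin{equation}\label{eq:fast}
0<a_{n+1}\le a_n^{1/\theta^2}.
\end{equation}
As $1/\theta\ge1+(1-\theta)$, it follows that
\begin{equation}\label{eq:two}
a_{n+1}\le a_{n+1}^\theta=g(a_{n+2})\le a_n^{1/\theta}<a_n/4.
\end{equation}

\begin{definition}
For $p\in[0,1]$ let $N(p)=\#\{n\ge0:a_n>p\}$. Let $\CE$ be the class of Borel functions $f:(0,1)\to[0,1]$ such that
\[
\int_0^\ve N(f(t))\,\dd t<\infty\quad\text{for some }\ve>0.
\]
\end{definition}

The class $\CE$ depends on the law of $X$. For plump power-laws, $N(p)$ is of order $\log\log(1/p)$ as $p\to0$; see Lemma \ref{lem:explicit}.

\begin{theorem}[Only the marginal law matters]\label{thm:crit}
For an $(X,G)$-process with plump $X$, the following are equivalent:
\begin{enumerate}
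\item[(i)] the process is explosive;
\item[(ii)] $\sum_{n\ge m}G^{-1}(a_n)<\infty$ for some $m$;
\item[(iii)] $G\in\CE$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $t_n=G^{-1}(a_n)$. This is the length of the interval $\{t\ge0:G(t)<a_n\}$, so $\int_0^\ve N(G(t))\,\dd t=\sum_n\min\{\ve,t_n\}$. Hence (ii) and (iii) are equivalent.

\emph{(i) implies (ii).} Take $m$ with $a_m<\Pv(V<\infty)$. For $n\ge m$ the quantile $v_n=F_V^{-1}(a_n)$ is finite, and
\[
\Pv(V<v_n)\le a_n\le\Pv(V\le v_n),\qquad \Pv(T_i<t_n)\le a_n.
\]
By \eqref{eq:rde}, if $V<t_{n+2}+v_{n+2}$ then some $i\le X$ has $T_i<t_{n+2}$ or $V_i<v_{n+2}$. A union bound given $X$, followed by \eqref{eq:g} and \eqref{eq:two}, yields
\[
\Pv(V<t_{n+2}+v_{n+2})\le\Ev\min\{1,2a_{n+2}X\}\le4g(a_{n+2})<a_n\le\Pv(V\le v_n).
\]
Therefore $t_{n+2}\le v_n-v_{n+2}$. Summing, $\sum_{n\ge m+2}t_n\le v_m+v_{m+1}<\infty$.

\emph{(ii) implies (i).} Let $r_n=G^{-1}(a_n^{1-\theta})$. By \eqref{eq:fast} there is a $k$ such that $a_{n+k}^{1-\theta}\le a_n$, and so $r_{n+k}\le t_n$, for all $n$. Thus $R=\sum_{n\ge m}r_n$ is finite for some $m$.

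Fix $\ell>m$. For $m\le n\le\ell$, call an individual \emph{$n$-good} if she has a line of $\ell-n$ descendants whose successive birth-times are at most $r_n,\dots,r_{\ell-1}$. Let $u_n$ be the probability of this event. We show by downward induction that $u_n\ge a_n$, starting from $u_\ell=1$.

With probability $g(u_{n+1})$ some child $i\le X$ of the root is $(n+1)$-good. Let $J$ be the least such index, and $J=\infty$ if there is none. Then $J$ is determined by $X$ and the subtrees of the children, so it is independent of the root's sequence $(T_i)$. Consequently
\[
u_n\ge\Pv(J<\infty,\ T_J\le r_n)=g(u_{n+1})\,G(r_n)\ge g(a_{n+1})\,a_n^{1-\theta}=a_n.
\]
If the root is $m$-good then $D(R)>\ell-m$. Letting $\ell\to\infty$ gives $\Pv(D(R)=\infty)\ge a_m>0$.
\end{proof}

We need one property of the class $\CE$.

\begin{lemma}[Products]\label{lem:prod}
Let $f_1,f_2\in\CE$ and $\la\in(0,1]$. If $f(t)\ge f_1(t)f_2(\la t)$ for all small $t$, then $f\in\CE$. Further, $\CE$ contains the function $t\mapsto t$ and all constants in $(0,1]$.
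\end{lemma}

\begin{proof}
By \eqref{eq:fast} there is a $k$ with $a_{n+k}\le a_n^2$ for all $n$. If $a_n\le p$ and $a_n\le p'$, then $a_{n+k}\le pp'$. Hence $N(pp')\le N(p)+N(p')+k$. As $N$ is non-increasing, the first claim follows by integration. The second holds because $N(p)\le1+\log_4(1/p)$, by \eqref{eq:two}.
\end{proof}

\section{Epidemics with incubation times}\label{s:incu}

For $\la\in(0,1)$ let $W_\la(t)=\Pv(\la t\le\sigma\le t)$. We say that $\sigma$ satisfies the \emph{window condition} if
\begin{equation}\label{eq:W}
W_\la\in\CE\quad\text{for some }\la\in(0,1).\tag{W}
\end{equation}

\begin{theorem}[The corrected equivalence]\label{thm:main}
Let $X$ be plump.
\begin{enumerate}
\item[(a)] For all $\sigma$ and $I$, the forward epidemic explodes if and only if the backward epidemic does, and this happens if and only if $t\mapsto\Pv(I\le\sigma\le t)$ belongs to $\CE$. In that case the age-dependent processes with birth-times $\sigma$ and $I$ both explode.
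\item[(b)] If $\sigma$ satisfies \eqref{eq:W}, then \eqref{eq:K} holds for both epidemics and every $I$.
\item[(c)] If $\sigma$ does not satisfy \eqref{eq:W}, then there is an $I>0$ whose age-dependent process explodes while both epidemics are conservative.
\end{enumerate}
Thus \eqref{eq:K} holds for every $I$ precisely when either $\sigma$ satisfies \eqref{eq:W} or the age-dependent process with birth-times $\sigma$ is conservative.
\end{theorem}

Part (c) serves only to show sharpness, and we prove it in Section \ref{s:ex}.

\begin{proof}[Proof of parts (a) and (b)]
By Example \ref{ex:models}, both epidemics are $(X,G)$-processes with $G(t)=\Pv(I\le\sigma\le t)$. Since $G\le\min\{F_\sigma,F_I\}$, part (a) follows from Theorem \ref{thm:crit}. For part (b), independence of $\sigma$ and $I$ gives
\begin{equation}\label{eq:window}
G(t)\ge W_\la(t)\,F_I(\la t).
\end{equation}
If the age-dependent process with birth-times $I$ explodes, then $F_I\in\CE$, so $G\in\CE$ by Lemma \ref{lem:prod}, and both epidemics explode. The other implication of \eqref{eq:K} is in (a).
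\end{proof}

The next condition does not involve $X$ and is easy to check.

\begin{corollary}\label{cor:reg}
Suppose that for some $\la\in(0,1)$ and $K<\infty$,
\begin{equation}\label{eq:reg}
\Pv(\la t\le\sigma\le t)\ge\big(tF_\sigma(t)\big)^K\quad\text{for all small }t.
\end{equation}
Then \eqref{eq:K} holds for both epidemics, every plump $X$ and every $I$.
\end{corollary}

\begin{proof}
If $F_\sigma\in\CE$, then \eqref{eq:W} holds by repeated use of Lemma \ref{lem:prod}, and part (b) applies. Otherwise both sides of \eqref{eq:K} fail, by Theorem \ref{thm:crit} and part (a).
\end{proof}

\begin{remark}\label{rem:cover}
The proofs in \cite[Section 7]{Kom16} rely on one of two properties of $\sigma$, and each of them implies \eqref{eq:reg}. The first is $\limsup_{t\downarrow0}F_\sigma(\la t)/F_\sigma(t)<1$, which gives $W_\la\ge cF_\sigma$ near $0$ for some $c>0$. The second is that $F_\sigma(\dd t)\ge H(\dd t)$ near $0$, where $H(t)=t^\gamma F_\sigma(t)$ and $\gamma>0$. It gives $W_\la(t)\ge H(t)-H(\la t)\ge(1-\la^\gamma)t^\gamma F_\sigma(t)$. Condition \eqref{eq:reg} also holds when $\sigma$ has a density that is monotone near $0$, or bounded below there by a power of $t$.
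\end{remark}

The result on contagious periods, \cite[Theorem 4.17]{Kom16}, follows just as quickly. It was stated for regularly varying tails and extends to all plump $X$.

\begin{corollary}[The end of the contagious period is irrelevant]
Let $X$ be plump. Suppose that $\Pv(C>t_0\mid I)\ge c$ almost surely on $\{I<t_0\}$, for some $t_0,c>0$. Then the forward and backward epidemics with contagious interval $[I,C]$ explode if and only if those with $C=\infty$ do.
\end{corollary}

\begin{proof}
For $t<t_0$, the function \eqref{eq:G} lies between $c\,\Pv(I\le\sigma\le t)$ and $\Pv(I\le\sigma\le t)$. Apply Lemma \ref{lem:prod} and Theorem \ref{thm:crit}.
\end{proof}

\section{Explicit forms of the criterion}\label{s:explicit}

We now match the condition $G\in\CE$ with the tests in \cite{ADGO,Kom16}. Put $L(p)=\log\max\{1,\log(1/p)\}$. As in \cite{ADGO}, take $h(0)$ large and set $h(n+1)=F_X^{-1}(1-1/h(n))$.

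\begin{lemma}\label{lem:explicit}
Let $X$ be plump and let $G$ be a possibly defective distribution function.
\begin{enumerate}
\item[(a)] If $\int_0^\ve L(G(t))\,\dd t<\infty$ for some $\ve>0$, then $G\in\CE$. For plump power-laws the converse holds too.
\item[(b)] $G\in\CE$ if and only if $\sum_{n\ge m}G^{-1}(1/h(n))<\infty$ for some $m$.
\end{enumerate}
\end{lemma}

By Fubini's theorem the integral in (a) equals $\int_1^\infty\min\{\ve,G^{-1}(\e^{-u})\}\,\dd u/u$, so (a) is the test of \cite[Lemma 5.8]{Kom16}.

\begin{proof}
(a) By \eqref{eq:fast}, $a_n\le\exp(-\theta^{-2n})$, so $N\le K(1+L)$ for a constant $K$. For a plump power-law, \eqref{eq:g} gives $g(s)\le\Pv(X>s^{-1/2})+s^{1/2}\le s^{\delta/3}$ for small $s$. Then \eqref{eq:a} gives $a_{n+1}\ge a_n^{3/\delta}$ for large $n$, so $L(a_n)\le K'(1+n)$ for a constant $K'$. Since $p\ge a_{N(p)}$ for $p>0$, we get $L\le K'(1+N)$.

(b) Write $p_n=1/h(n)$, so that $\Pv(X>1/p_{n+1})\le p_n\le\Pv(X\ge1/p_{n+1})$. From \eqref{eq:plump} and \eqref{eq:g},
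\[
p_{n+1}\le p_n^{1/\alpha},\qquad g(p_{n+1})\ge p_n/2,\qquad g(p_{n+1}^2)\le p_n+p_{n+1}\le2p_n.
\]
Choose $j$ with $\alpha^{-j}\ge2$, so that $p_{n+j+1}\le p_{n+1}^2$. By \eqref{eq:a} and \eqref{eq:two},
\begin{align*}
a_m\le p_n&\implies g(a_{m+2})<a_m/4\le g(p_{n+1})\implies a_{m+2}\le p_{n+1},\\
p_n\le a_m&\implies g(p_{n+j+1})\le2a_m\le a_m^\theta=g(a_{m+1})\implies p_{n+j+1}\le a_{m+1}.
\end{align*}
By induction there is an integer $c$ with $a_{c+2n}\le p_n$ and $p_{c+(j+1)n}\le a_n$ for all $n$. The sequences $G^{-1}(a_n)$ and $G^{-1}(p_n)$ are non-increasing, so one has a summable tail if and only if the other does.
\end{proof}

\section{Counterexamples}\label{s:ex}

The obstruction to \eqref{eq:K} is a long gap in the support of $\sigma$. Any contact faster than the top of the gap is then extremely fast, and almost always comes before the incubation time has passed.

\begin{example}[Theorems 7.1 and 7.2 of \cite{Kom16} fail]\label{ex:counter}
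Let $X$ be any plump power-law and let $I$ be uniform on $[0,1]$. Define
\[
s_1=\tfrac12,\qquad s_{k+1}=\exp\{-\exp\{1/s_k\}\},\qquad \Pv(\sigma=s_k)=\frac1{k(k+1)}\quad(k\ge1).
\]
Then $s_k\le2^{-k}$. On $[s_{k+1},s_k)$ we have $F_\sigma=1/(k+1)\ge s_k$, so $F_\sigma(t)\ge t=F_I(t)$ on $(0,1)$. By Lemma \ref{lem:prod} and Theorem \ref{thm:crit}, both age-dependent processes explode.

On the other hand, $\sigma<s_k$ forces $\sigma\le s_{k+1}$. So for $t<s_k$,
\[
G(t)=\Pv(I\le\sigma\le t)\le\Pv(I\le s_{k+1})=s_{k+1},
\]
and therefore
\[
\int_0^{s_k}L(G(t))\,\dd t\ge s_k\,L(s_{k+1})=1\qquad\text{for every }k.
\]
As $s_k\to0$, the function $L\circ G$ is not integrable near $0$. By Lemma \ref{lem:explicit}(a) and Theorem \ref{thm:main}(a), both epidemics are conservative.

The atoms play no role. Multiplying $\sigma$ by an independent uniform variable on $[\frac12,1]$ makes it absolutely continuous, increases $F_\sigma$, and keeps $G(t)\le s_{k+1}$ for $t<s_k/2$.
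\end{example}

\begin{remark}
The example locates the error in \cite[Section 7]{Kom16}. There it is asserted that the second property in Remark \ref{rem:cover} holds whenever the first one fails. For the discrete $\sigma$ above, $F_\sigma$ is slowly varying at $0$, so the first property fails. The second fails as well, because $t^\gamma F_\sigma(t)$ increases strictly across the gaps, where $F_\sigma$ is constant.
\end{remark}

Finally we show that, if \eqref{eq:W} fails, some incubation time always produces the same effect.

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
For $j,k\ge1$ let $m_{j,k}=N\big(\Pv(2^{-k-j}\le\sigma\le2^{-k})\big)$, which may be infinite. If $\la=2^{-j-1}$ and $2^{-k}\le t\le2^{-k+1}$, then $[\la t,t]$ contains $[2^{-k-j},2^{-k}]$, so $N(W_\la(t))\le m_{j,k}$. Since \eqref{eq:W} fails, $\sum_{k\ge k_0}2^{-k}m_{j,k}=\infty$ for all $j$ and $k_0$. We can therefore split the positive integers into consecutive finite blocks $B_1,B_2,\dots$ and choose integers $0\le n_k\le m_{j,k}$, for $k\in B_j$, such that
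\[
1\le\sum_{k\in B_j}2^{-k}n_k\le2\qquad\text{for every }j.
\]
Define
\[
\nu(u)=\sum_{j\ge1}\sum_{k\in B_j}n_k\mathbf 1_{\{u<2^{-k-j}\}},\qquad 0<u<1.
\]
This function is finite, integer-valued, non-increasing and right-continuous, and it tends to infinity as $u\downarrow0$. Hence $F_I(u)=a_{\nu(u)}$ for $0<u<1$, with $F_I(1)=1$, defines a random variable $I>0$. We have $N(F_I)=\nu$ on $(0,1)$ and $\int_0^1\nu(u)\,\dd u\le\sum_j2^{1-j}<\infty$. So the age-dependent process with birth-times $I$ explodes.

Now let $k\in B_j$ with $n_k\ge2$, and let $t\le2^{-k}$. If $I\le\sigma\le t$, then either $I<2^{-k-j}$ or $2^{-k-j}\le\sigma\le2^{-k}$. The first event has probability at most $a_{n_k}$. The second has probability less than $a_{n_k-1}$, because $m_{j,k}\ge n_k$. By \eqref{eq:two},
\[
G(t)=\Pv(I\le\sigma\le t)<2a_{n_k-1}<a_{n_k-2}.
\]
Thus $N(G(t))\ge n_k-1$ for $t\le 2^{-k}$, and this is trivially true when $n_k\le1$. For every $k_0$,
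\[
\int_0^{2^{-k_0}}N(G(t))\,\dd t\ge\sum_{k\ge k_0}2^{-k-1}(n_k-1)=\infty.
\]
So $G\notin\CE$, and both epidemics are conservative by part (a).
\end{proof}

\end{document}
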